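\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\def\A{\mathcal A}
\def\m{\mathcal M}
\def\pp{\mathcal P}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\epsilon{\varepsilon}
\def\mm{\mathfrak C}
\def\nn{\mathfrak D}

\begin{document}

\title[Extremal words and Sturmian measures]
{Extremal words, Sturmian measures, and the Jenkinson--Pollicott theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The joint spectral radius of a pair of matrices is the fastest exponential rate
at which their products can grow. The pair is a counterexample to the
Lagarias--Wang finiteness conjecture if no periodic product grows at this rate.

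Jenkinson \& Pollicott found an open set of pairs $(A_0,A_1)$ of $2\times2$
matrices for which each $(A_0,tA_1)$, $t>0$, has a unique maximizing measure.
This measure is Sturmian, its parameter is a devil's staircase as a function of
$t$, and uncountably many $t$ give counterexamples.

We give a short, self-contained proof of their theorem. The sign of one
$2\times2$ determinant shows that the words attaining the joint spectral radius
in a suitable norm form a balanced set. The Sturmian property, uniqueness, and
the shape of the staircase are all deduced from this fact.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Problem and setting}

Let $\A=(A_0,A_1)$ be a pair of invertible real $2\times2$ matrices. For a word
$w=w_1\ldots w_n$ in the letters $0$ and $1$, write $|w|=n$ for its length,
$|w|_1$ for its number of 1s, and $A_w=A_{w_1}\cdots A_{w_n}$. The empty word
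corresponds to the identity matrix. The \emph{joint spectral radius} of Rota \&
Strang \cite{rotastrang} is
$$
r(\A)=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{1/n}\,.
$$
If $r(M)$ denotes the spectral radius of a matrix $M$, then Gelfand's formula
and submultiplicativity give
\begin{equation}\label{sandwich}
\max_{|w|=n} r(A_w)\ \le\ r(\A)^n\ \le\ \max_{|w|=n}\|A_w\|
\end{equation}
for every $n\ge1$ and every operator norm.

We call $\A$ a \emph{finiteness counterexample} if the first inequality in
(\ref{sandwich}) is strict for every $n$. Lagarias \& Wang \cite{lagariaswang}
conjectured that this never happens. Bousch \& Mairesse \cite{bouschmairesse}
showed that it does, and further examples followed in
\cite{btv,hmst,kozyakin,morrissidorov}. The usual approach is to study a family
$$
\A(t)=(A_0,tA_1)\,,\qquad t\in\R^+=(0,\infty)\,,
$$
whose fastest growing products follow Sturmian sequences. Jenkinson \&
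Pollicott \cite{jp} carried this out for an open set of pairs $\A$. Our aim is
to give a simpler proof of their result.

\subsection{Statement of results}

The following open set of matrix pairs was introduced in \cite{jp}, where its
members are called \emph{concave-convex}.

\begin{defn}
The set $\mm$ consists of the pairs of matrices
$A_i=\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}$, $i\in\{0,1\}$, with positive
entries and positive determinants, such that
\begin{equation}\label{disjoint}
a_0/c_0<b_1/d_1
\end{equation}
and
\begin{equation}\label{columnsums}
a_0+c_0>b_0+d_0\,,\qquad a_1+c_1<b_1+d_1\,.
\end{equation}
A pair is \emph{equivalent} to $(A_0,A_1)$ if it has the form
$(\lambda_0P^{-1}A_0P,\lambda_1P^{-1}A_1P)$, where $P$ is invertible and
$\lambda_0,\lambda_1>0$.
\end{defn}

\begin{notation}
Let $\sigma$ be the shift on $\Omega=\{0,1\}^\N$, and $\m$ the set of
$\sigma$-invariant Borel probability measures. The cylinder $[w]$ is the set of
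sequences beginning with the word $w$. The \emph{Lyapunov exponent} of
$\mu\in\m$ is
\begin{equation}\label{lyapunov}
\Lambda(\A,\mu)=\lim_{n\to\infty}\frac1n\int
\log\|A_{\omega_1\ldots\omega_n}\|\,d\mu(\omega)\,,
\end{equation}
and $\mu$ is \emph{maximizing} for $\A$ if it maximizes $\Lambda(\A,\cdot)$ over
$\m$. (This agrees with the definition in \cite{jp}; see Remark
\ref{samedefinition}.) A measure $\mu\in\m$ is \emph{Sturmian} if its support
lies in a lexicographic interval $[0\eta,1\eta]$, where $\eta\in\Omega$. Its
\emph{parameter} is $\mu([1])$.
\end{notation}

\begin{theorem}\label{main}
Suppose that $\A$ is equivalent to a member of $\mm$.
\begin{itemize}
\item[(a)] For each $t\in\R^+$ the pair $\A(t)$ has exactly one maximizing
measure $\mu_t$, and $\{\mu_t:t\in\R^+\}$ is the set of all Sturmian measures.
\item[(b)] The parameter map $\pp(t)=\mu_t([1])$ is a continuous non-decreasing
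surjection from $\R^+$ to $[0,1]$.
\item[(c)] If $\gamma\in[0,1]$ is rational then $\pp^{-1}(\gamma)$ is an interval
of positive length, closed in $\R^+$. If $\gamma$ is irrational then
$\pp^{-1}(\gamma)$ is a single point.
\item[(d)] For each of the uncountably many $t$ such that $\pp(t)$ is
irrational, $\A(t)$ is a finiteness counterexample.
\end{itemize}
\end{theorem}

Theorem \ref{main} contains the main result of \cite{jp} in each of its forms
(Theorems 1, 3 and 9, and Corollary 1). The result is stated there for pairs
equivalent to a member of an open subset $\nn\subset\mm$, cut out by two further
inequalities. We shall not need those inequalities.

\subsection{Relation with previous results}

The proof in \cite{jp} passes to an interval map, builds a transfer function for
each Sturmian interval, matches these intervals with values of $t$, and verifies
maximality by derivative estimates. The staircase is then derived from the
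corresponding theorem for Sturmian intervals \cite{bullettsentenac}.

A second route is combinatorial. It was developed in \cite{btv,hmst}, and led
Morris \& Sidorov \cite{morrissidorov} to the staircase for particular families,
through a study of the concave function giving the Lyapunov exponents of
Sturmian measures. More recently Gao \cite{gao} proved that the maximizing
measure is unique and Sturmian for a class of pairs larger than ours. His proof
combines trace inequalities and an induction on words, both going back to
J{\o}rgensen \& Smith \cite{jorgensensmith}, with a strict concavity theorem of
Laskawiec \cite{laskawiec}. Our argument relies on (\ref{disjoint}), and does
not reach Gao's generality.

The proof below needs no transfer functions, trace inequalities, strict
concavity or continued fractions, and the few facts about Sturmian measures that
it uses are proved in \S\ref{prelim}. The saving comes from considering
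\emph{all} finite words which attain the joint spectral radius in a fixed norm,
whether or not a maximizing measure charges them. These words are balanced
against each other (Proposition \ref{key}). The other words of a given length
fall short by a definite amount, so remain harmless when $t$ is perturbed. This
gives an inequality (Lemma \ref{local}) which accounts at once for uniqueness,
continuity, and the rational steps of the staircase.

Several ingredients are borrowed. The norm is a variant of that of Rota \&
Strang \cite{rotastrang}, and extremal norms were applied to Sturmian families
by Kozyakin \cite{kozyakin}. The determinant argument in Proposition \ref{key}
is a finite-word form of the cross-ratio obstruction by which Bochi \& Rams
\cite{bochirams}, building on \cite{bouschmairesse}, showed that certain
Lyapunov-optimizing measures have zero entropy. Lemma \ref{mather} is an
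instance of Morris's description of maximizing measures \cite{morris}. Convexity
plays a role dual to the one it has in \cite{hmst,morrissidorov}, and the
dichotomy between rational and irrational parameters has a well known
counterpart for twist maps \cite{mather}. Lastly, Proposition \ref{irrational}
sets the small number of Sturmian words against an exponential estimate. The
same comparison shows that the centred digit function is not a Lipschitz
coboundary on a Sturmian subshift; see the remark following
\cite[Thm.~D]{hjxz}.

\subsection{Organisation of article}

Section \ref{prelim} collects elementary facts about words and matrices. In
Section \ref{extremalsection} we construct the norm and prove that its extremal
words are balanced. Section \ref{growthsection} treats the joint spectral radius
as a function of $t$, and obtains finiteness counterexamples without using
measures. Maximizing measures are identified in Section \ref{measuresection},
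and Section \ref{devilsection} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Balanced words and Sturmian measures}

The material of this subsection is classical
\cite{bullettsentenac,lothaire,morsehedlund}.

\begin{defn}
A \emph{language} is a set of words which contains every subword (block of
consecutive letters) of each of its members. It is \emph{balanced} if there is
no word $w$, empty or not, such that it contains both $0w0$ and $1w1$.
\end{defn}

\begin{lemma}\label{words}
Let $L$ be a balanced language, and $n\ge1$.
\begin{itemize}
\item[(a)] There is an integer $k$ such that $|w|_1\in\{k,k+1\}$ for all
$w\in L$ of length $n$.
\item[(b)] $L$ has at most $n+1$ words of length $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise, take $x,y\in L$ of equal length $m$ with $|y|_1-|x|_1\ge2$, and
with $m$ minimal. Let $\Delta_j=\sum_{i\le j}(y_i-x_i)$. For $0<j<m$, minimality
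gives $\Delta_j\le1$ and $\Delta_m-\Delta_j\le1$, so $\Delta_j=1$. Hence $x=0w0$
and $y=1w1$ for some $w$, a contradiction.

(b) Suppose that two distinct words of equal length can each be followed in $L$
by both letters. If $w$ is their longest common suffix then one ends in $0w$ and
the other in $1w$, so $0w0,1w1\in L$, which is impossible. The number of words
therefore grows by at most one from each length to the next.
\end{proof}

For $\mu\in\m$, let $L(\mu)=\{w:\mu([w])>0\}$. This is a language, and consists
of the prefixes of points in the support of $\mu$.

\begin{lemma}\label{sturmian}
A measure $\mu\in\m$ is Sturmian if and only if $L(\mu)$ is balanced. Two
Sturmian measures with the same parameter are equal.
\end{lemma}

\begin{proof}
The support of $\mu$ lies in $[0\eta,1\eta]$ exactly when $\eta\le\omega$ for
each of its points of the form $0\omega$, and $\omega'\le\eta$ for each of its
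points of the form $1\omega'$. Every subset of $\Omega$ has a least upper bound,
so such an $\eta$ exists if and only if the support has no points
$0\omega,1\omega'$ with $\omega<\omega'$. This inequality means that the two
points begin with $0w0$ and $1w1$ for some $w$, which proves the first
assertion.

Now let $\mu$ be Sturmian with parameter $\gamma$. On its support,
$S_n(\omega)=\omega_1+\cdots+\omega_n$ takes at most two consecutive values, by
Lemma \ref{words}(a), and has mean $n\gamma$. So $S_n-\lfloor n\gamma\rfloor$ is
the indicator function of a set $E_n$ of measure
$n\gamma-\lfloor n\gamma\rfloor$. If $m<n$ then one of $E_m,E_n$ contains the
other, since otherwise $S_n-S_m$ would take two values differing by $2$,
contrary to Lemma \ref{words}(a). The measure of a finite intersection of the
sets $E_n$ is thus the least of their measures. By inclusion-exclusion, $\gamma$
determines the joint distribution of $S_1,\ldots,S_n$ for every $n$, and hence
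determines $\mu$.
\end{proof}

\subsection{Matrix preliminaries}

From now on we fix $\A\in\mm$; equivalent pairs will reappear only at the end of
\S\ref{devilsection}.

\begin{notation}
Inequalities between vectors or matrices, and the absolute value $|v|$ of a
vector, are understood entrywise. The matrix with columns $u$ and $v$ is written
$(u\mid v)$.
\end{notation}

\begin{lemma}\label{comparable}
There is a constant $\kappa$ such that, for each non-empty word $w$, the ratio
of any two entries of $A_w$ is at most $\kappa$.
\end{lemma}

\begin{proof}
Let $K$ bound these ratios for $A_0$ and $A_1$. The first factor of $A_w$ forces
entries in the same column to have ratio at most $K$, and the last factor does
the same for rows. Take $\kappa=K^2$.
\end{proof}

The hypotheses (\ref{disjoint}) and (\ref{columnsums}) enter only through the
next lemma. It is well known that an irreducible pair of $2\times2$ matrices is
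simultaneously similar to the pair of transposes; what we need is the sign of
the determinant of the similarity.

\begin{lemma}\label{signs}
The pair $\A$ has the following properties.
\begin{itemize}
\item[(a)] $\det(A_0u\mid A_1v)<0$ for all non-zero vectors $u,v\ge0$.
\item[(b)] There are a symmetric matrix $Q$ and a vector $p_0>0$ such that
$$
\det Q<0\,,\qquad Qp_0>0\,,\qquad QA_i=A_i^TQ\quad\text{for }i\in\{0,1\}\,.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\det A_i>0$, the ratio of the first coordinate to the second is at
most $a_0/c_0$ for $A_0u$, and at least $b_1/d_1$ for $A_1v$. Now apply
(\ref{disjoint}).

(b) Let $p_i$ and $q_i=(\xi_i,1)^T$ be positive eigenvectors of $A_i$ and
$A_i^T$ respectively, for the Perron--Frobenius eigenvalue $r(A_i)$. By (a),
$\det(p_0\mid p_1)<0$. The number $\xi_i$ is the positive root of the quadratic
$\xi(b_i\xi+d_i)-(a_i\xi+c_i)$, which is negative at $\xi=0$. Evaluating at
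$\xi=1$ and using (\ref{columnsums}) gives $\xi_1<1<\xi_0$, so
$\det(q_0\mid q_1)>0$.

Rescale $p_1$ so that $p_1^Tq_0=p_0^Tq_1$, and define $Q$ by $Qp_0=q_0$ and
$Qp_1=q_1$. Then $\det Q<0$, and $Q$ is symmetric because
$p_1^TQp_0=p_0^TQp_1$. Finally, $QA_i-A_i^TQ$ is an antisymmetric $2\times2$
matrix which annihilates $p_i$, so it is zero.
\end{proof}

\begin{remark}\label{samedefinition}
In \cite{jp} a measure is called maximizing if it maximizes
$\int f\circ h\,d\mu$, with $f$ and $h$ defined as follows. Let $T_i$ be the
self-map of $[0,1]$ given by the projective action of $A_i$ on the vectors
$v(\xi)=(\xi,1-\xi)^T$. The coding map $h:\Omega\to[0,1]$ satisfies
$h(\omega)=T_{\omega_1}(h(\sigma\omega))$, and
$$
f(T_i\xi)=\tfrac12\log\big(\det A_i/T_i'(\xi)\big)
=\log\|A_iv(\xi)\|_{\ell^1}\,.
$$
The $n$th Birkhoff sum of $f\circ h$ is therefore
$\log\|A_{\omega_1\ldots\omega_n}v(h(\sigma^n\omega))\|_{\ell^1}$. By Lemma
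\ref{comparable} this differs from $\log\|A_{\omega_1\ldots\omega_n}\|$ by a
bounded amount. So $\int f\circ h\,d\mu=\Lambda(\A,\mu)$, and the two
definitions agree.
\end{remark}

\section{The extremal words of a concave-convex pair}\label{extremalsection}

\subsection{An extremal norm}

\begin{notation}
We write $t=e^s$ and $\beta(s)=\log r(\A(e^s))$. For a given $s\in\R$, let
$$
B_0=e^{-\beta(s)}A_0\,,\qquad B_1=e^{s-\beta(s)}A_1\,.
$$
The pair $(B_0,B_1)$ has joint spectral radius $1$, and satisfies the
conclusions of Lemmas \ref{comparable} and \ref{signs} with the same $\kappa$,
$Q$ and $p_0$.
\end{notation}

By (\ref{sandwich}) each $B_w$ has trace at most $2$, so by Lemma
\ref{comparable} the matrices $B_w$ form a bounded set. The closure $U$ of
$\{B_wp_0: w\text{ a word}\}$ is therefore a compact set of non-negative
vectors, with $p_0\in U$ and $B_iU\subset U$. Since $Qp_0>0$ and
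$QB_i=B_i^TQ$, the row $u^TQ=(Qu)^T$ is non-negative for all $u\in U$, and is
positive for $u=p_0$. It follows that
$$
\|v\|_s=\max_{u\in U}\,u^TQ\,|v|
$$
is a norm on $\R^2$. For a matrix $M\ge0$ we have $|Mv|\le M|v|$, so its
operator norm is
\begin{equation}\label{operatornorm}
\|M\|_s=\max\left\{u^TQMv\ :\ u\in U,\ v\ge0,\ \|v\|_s=1\right\}.
\end{equation}
In particular, $0\le M\le M'$ implies $\|M\|_s\le\|M'\|_s$. For $u$ and $v$ as in
(\ref{operatornorm}) we have $u^TQB_iv=(B_iu)^TQv\le1$. Thus $\|B_i\|_s\le1$,
and so
\begin{equation}\label{atmostone}
\|B_w\|_s\le1\quad\text{for every word }w\,.
\end{equation}

\subsection{Extremal words are balanced}

\begin{defn}
A word $w$ is \emph{extremal} at $s$ if $\|B_w\|_s=1$. The set of such words is
denoted by $L_s$.
\end{defn}

\begin{prop}\label{key}
For each $s\in\R$, the set $L_s$ is a balanced language containing words of
every length.
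\end{prop}

\begin{proof}
Subwords of extremal words are extremal, by (\ref{atmostone}) and
submultiplicativity. There are extremal words of every length, by
(\ref{sandwich}).

Suppose that $0w0$ and $1w1$ are both extremal. For $i\in\{0,1\}$, let $u_i,v_i$
attain the maximum in (\ref{operatornorm}) for $M=B_{iwi}$, and consider the
matrix
$$
G=\big(u_i^TQ\,B_{iwj}\,v_j\big)_{i,j\in\{0,1\}}\,.
$$
Its diagonal entries equal $1$, and its other entries lie in $[0,1]$ by
(\ref{operatornorm}) and (\ref{atmostone}). So $\det G\ge0$. On the other hand,
$QB_i=B_i^TQ$ gives
$$
G=(B_0u_0\mid B_1u_1)^T\;Q\;B_w\;(B_0v_0\mid B_1v_1)\,.
$$
Here $\det B_w>0$, while the other three factors have negative determinant by
Lemma \ref{signs}. So $\det G<0$, a contradiction.
\end{proof}

\section{The joint spectral radius as a function of the parameter}
\label{growthsection}

The function $\beta:\R\to\R$ is convex, being the pointwise limit of the convex
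functions $\frac1n\max_{|w|=n}(\log\|A_w\|+s|w|_1)$. Proposition \ref{key} gives
a local upper bound for it:

\begin{lemma}\label{local}
For each $s\in\R$ and $n\ge1$ there is an integer $k$ such that
\begin{equation}\label{localbound}
\beta(s+\epsilon)-\beta(s)\le\frac1n\max\{k\epsilon,(k+1)\epsilon\}
\end{equation}
whenever $|\epsilon|$ is sufficiently small.
\end{lemma}

\begin{proof}
By Proposition \ref{key} and Lemma \ref{words}(a), there is a $k$ such that
$|w|_1\in\{k,k+1\}$ for all $w\in L_s$ of length $n$. For these words
$$
e^{\epsilon|w|_1}\|B_w\|_s\le e^{\max\{k\epsilon,(k+1)\epsilon\}}
$$
for every $\epsilon$. The finitely many other words of length $n$ have
$\|B_w\|_s<1$, so they satisfy the same inequality when $|\epsilon|$ is small.
Now apply (\ref{sandwich}) to the pair $(B_0,e^\epsilon B_1)$, whose joint
spectral radius is $e^{\beta(s+\epsilon)-\beta(s)}$.
\end{proof}

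\begin{prop}\label{derivative}
The function $\beta$ is differentiable, and $\beta'$ is a continuous
non-decreasing surjection from $\R$ to $[0,1]$. It takes each rational value in
$[0,1]$ on an interval of positive length.
\end{prop}

\begin{proof}
By convexity and (\ref{localbound}), the one-sided derivatives of $\beta$
satisfy
\begin{equation}\label{onesided}
k/n\le\beta'_-(s)\le\beta'_+(s)\le(k+1)/n\,.
\end{equation}
As $n$ is arbitrary, $\beta$ is differentiable. The derivative of a
differentiable convex function is continuous and non-decreasing.

Let $q_i$ be a positive eigenvector of $A_i^T$. For the norm
$v\mapsto q_i^T|v|$, the operator norm of $A_i$ is $r(A_i)$. Using these two
norms in (\ref{sandwich}), with $n=1$, gives $\beta(s)=\log r(A_0)$ for $s$ near
$-\infty$, and $\beta(s)=s+\log r(A_1)$ for $s$ near $+\infty$. So the range of
$\beta'$ is $[0,1]$.

Suppose that $\beta'(s)=m/n$ for integers $m$ and $n\ge1$, and apply Lemma
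\ref{local} with this $n$. By (\ref{onesided}), $m$ is $k$ or $k+1$. So on one
side of $s$, inequality (\ref{localbound}) says that $\beta$ lies locally on or
below its tangent line at $s$. Being convex, $\beta$ coincides there with that
line.
\end{proof}

\begin{cor}\label{counterexample}
If $\beta'(s)$ is irrational, as it is for uncountably many $s$, then $\A(e^s)$
is a finiteness counterexample.
\end{cor}

\begin{proof}
For each non-empty word $w$, (\ref{sandwich}) gives
$\log r(A_w)+s|w|_1\le|w|\,\beta(s)$ for all $s$. At a point of equality the two
sides have the same derivative, so $\beta'(s)=|w|_1/|w|$ is rational.
\end{proof}

\section{Sturmian maximizing measures}\label{measuresection}

\begin{lemma}\label{mather}
For each $s\in\R$, the maximum of $\Lambda(\A(e^s),\mu)$ over $\mu\in\m$ equals
$\beta(s)$. It is attained at $\mu$ if and only if $L(\mu)\subset L_s$.
\end{lemma}

\begin{proof}
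The limit (\ref{lyapunov}) does not depend on the norm, and for an operator norm
it is an infimum, by subadditivity. Hence
$$
\Lambda(\A(e^s),\mu)-\beta(s)
=\inf_{n\ge1}\ \frac1n\sum_{|w|=n}\mu([w])\log\|B_w\|_s\,.
$$
By (\ref{atmostone}) no term on the right is positive. So the infimum is at most
$0$, and equals $0$ if and only if $L(\mu)\subset L_s$.

It remains to find one such $\mu$. By Proposition \ref{key}, the compact sets
$\{\omega:\omega_1\ldots\omega_n\in L_s\}$ are non-empty and nested, and their
intersection is mapped into itself by $\sigma$. By the Krylov--Bogolyubov
theorem this intersection carries an invariant probability measure $\mu$, and
then $L(\mu)\subset L_s$.
\end{proof}

\begin{prop}\label{unique}
For each $s\in\R$ the pair $\A(e^s)$ has exactly one maximizing measure, namely
the Sturmian measure of parameter $\beta'(s)$.
\end{prop}

\begin{proof}
By Lemma \ref{mather} maximizing measures exist, and any such $\mu$ has
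$L(\mu)\subset L_s$. So $\mu$ is Sturmian, by Proposition \ref{key} and Lemma
\ref{sturmian}. Lemma \ref{mather} also gives
$$
\Lambda(\A,\mu)+\tau\,\mu([1])=\Lambda(\A(e^\tau),\mu)\le\beta(\tau)
\quad\text{for all }\tau\in\R\,,
$$
with equality at $\tau=s$. Therefore $\mu([1])=\beta'(s)$, and this determines
$\mu$ by Lemma \ref{sturmian}.
\end{proof}

\section{The devil's staircase}\label{devilsection}

It remains to rule out steps at irrational heights. Such a step would give two
norms for which the words of one Sturmian measure are all extremal, and we
obtain a contradiction by comparing these norms.

\begin{prop}\label{irrational}
The function $\beta'$ takes each irrational value at most once.
\end{prop}

\begin{proof}
Otherwise $\beta'$ equals an irrational number $\gamma$ on some interval
$[s,s+\delta]$ with $\delta>0$. Let $\mu$ be the Sturmian measure of parameter
$\gamma$. By Proposition \ref{unique} and Lemma \ref{mather}, every
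$w\in L(\mu)$ is extremal at both $s$ and $s+\delta$. Let $B_w$ denote the
normalised product at $s$. Since $\beta(s+\delta)=\beta(s)+\delta\gamma$, the
normalised product at $s+\delta$ is $e^{\delta D(w)}B_w$, where
$D(w)=|w|_1-\gamma|w|$. Writing $\Phi(M)=\log(\|M\|_s/\|M\|_{s+\delta})$, we
deduce that
\begin{equation}\label{discrepancy}
\Phi(B_w)=\delta D(w)\quad\text{for all }w\in L(\mu)\,.
\end{equation}

We next show that $\Phi(B_w)$ is almost determined by the two ends of $w$. The
eigenvalues of $B_i$ are distinct and lie in $(0,1]$, so
$\theta=\max_i\det B_i<1$. Let $x\in L(\mu)$ have length $n\ge1$, and write
$B_x=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Since $\|B_x\|_s=1$, Lemma
\ref{comparable} bounds these entries below by a positive constant. So there is
a constant $C$, independent of $x$ and $n$, such that
$$
1<\frac{ad}{bc}=1+\frac{\det B_x}{bc}\le e^{C\theta^n}\,.
$$
Replacing the entry $a$ by $bc/d$ gives a positive matrix $R_x$ of rank one,
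with $R_x\le B_x\le e^{C\theta^n}R_x$. If $w=xzy\in L(\mu)$ and $|x|=|y|=n$, it
follows that
$$
R_xB_zR_y\le B_w\le e^{2C\theta^n}R_xB_zR_y\,.
$$
As $R_x$ and $R_y$ have rank one, $R_xB_zR_y$ is a positive multiple of
$R_xR_y$. Both operator norms are monotone on non-negative matrices, and $\Phi$
is unchanged by scaling, so
\begin{equation}\label{ends}
|\Phi(B_w)-\Phi(R_xR_y)|\le2C\theta^n\,.
\end{equation}

By Lemma \ref{words}(b) there are at most $(n+1)^2$ pairs $(x,y)$. So by
(\ref{discrepancy}) and (\ref{ends}), the numbers $D(w)$ with $w\in L(\mu)$ and
$|w|\ge2n$ lie in at most $(n+1)^2$ closed intervals of length
$4C\theta^n/\delta$. Modulo $1$ these numbers are $-m\gamma$, $m\ge2n$, and so
are dense in the circle. Hence $4C(n+1)^2\theta^n\ge\delta$, which is false for
large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\A'=(\lambda_0P^{-1}A_0P,\lambda_1P^{-1}A_1P)$, then $\A'(t)$ is obtained
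from $\A(t\lambda_1/\lambda_0)$ by a simultaneous similarity and a common
positive factor. Neither operation changes the maximizing measures, or the
property of being a finiteness counterexample. We may therefore assume that
$\A\in\mm$.

By Proposition \ref{unique}, $\A(t)$ has a unique maximizing measure $\mu_t$,
which is Sturmian with parameter $\pp(t)=\beta'(\log t)$. Proposition
\ref{derivative} now gives (b). Since $\pp$ is onto $[0,1]$, Lemma
\ref{sturmian} shows that every Sturmian measure is some $\mu_t$, completing
(a). Part (c) follows from (b) and Propositions \ref{derivative} and
\ref{irrational}, and part (d) is Corollary \ref{counterexample}.
\end{proof}

\end{document}
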